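# Resolution into Sine-Gordon Solitons on a Cnoidal Wave Background

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the long-time behavior of every sine-Gordon solution whose initial data approach a dn-type cnoidal wave exponentially at both ends. The solution converges, uniformly on the line, to a multi-soliton on a cnoidal wave whose parameters depend on $x/t$. The shift of crests along every ray is calculated. No smallness or genericity is assumed. In particular, the family of Type-1 solitons is asymptotically stable.

## 1 Introduction

The cnoidal wave of the sine-Gordon equation describes a chain of fluxons in a long Josephson junction and the spiral structure of a chiral magnet. Shin [1] placed one soliton on this wave by the Darboux transformation (DT). He calculated its velocity and the shift of crests, and left its stability open. Related solutions, including multi-solitons and breathers, were constructed in [2–5]. Among the periodic traveling waves, only the subluminal rotational wave, called Type-1 in [1], is spectrally stable [6].

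These solutions are special, and one wants to know whether they appear from general initial data. The closest works on this question are those of Kiselev [7] and Kiselev and Batalov [8]. They studied dispersive waves on the same background, and their interaction with solitons, by asymptotic analysis of a Riemann problem on a torus. For finite-gap backgrounds of the Toda and KdV equations, where the Lax operator is self-adjoint, the asymptotics were obtained in [9–11]. A phase shift depending on $x/t$ was discovered there. For the sine-Gordon vacuum see [12], and for modulational stability of KdV cnoidal waves see [13].

Nonlinear steepest descent [14] requires a local model at each stationary point. The sine-Gordon Lax operator is not self-adjoint, so it can have multiple eigenvalues and spectral singularities. Stationary points can also collide with these singularities or with the band edges. To our knowledge, no earlier result on the cnoidal background covers all these cases or is uniform on the line.

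In this paper, we prove such a result (Theorem 2) without constructing local models. We remove the solitons by a DT, as in [15]. We then show that every long-time limit of the spectral projector extends across the continuous spectrum, so that Liouville's theorem determines it. The idea that limits are reflectionless comes from Remling's theorem [16], and the scalar factor $\delta$ below is the analogue of that in [9, 14].

## 2 sine-Gordon equation

### 2.1 Cnoidal wave solutions

We write the equation as
$$u_{tt}-u_{xx}+\sin u=0. \tag{1}$$
The form used in [1] reduces to (1) when $u=2\phi+\pi$ and $x,t$ are multiplied by $4\sqrt\beta$. In its rest frame, the Type-1 wave with modulus $k\in(0,1)$ is
$$\varphi(x)=\pi+2\,\mathrm{am}(x/k,k),\qquad \varphi'=W(\varphi),\qquad W(u)=2\sqrt{k'^2/k^2+\sin^2(u/2)} . \tag{2}$$
It satisfies $\varphi(x+L)=\varphi(x)+2\pi$ with $L=2kK$. Here $K$ and $E$ are the complete elliptic integrals.

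We consider real solutions with $u(\cdot,0)\in H^1_{\rm loc}$ such that, for some $\mu>0$ and $c_\pm\in\mathbb R$,
$$e^{\mu|x|}\big(u-\varphi(x+c_\pm),\,u_t\big)\big|_{t=0}\in H^1(\mathbb R_\pm)\times L^2(\mathbb R_\pm). \tag{3}$$
The size of the data and the constants $c_\pm$ are arbitrary. These solutions are global because the nonlinearity is Lipschitz.

Define $s$, $S$, $q$ and $P$ by
$$u=\varphi(s),\qquad s=x+S(x,t),\qquad q=|S_x|+|S_t|,\qquad P(x,t)=\int_{-\infty}^xW(u)u_t\,dx' .$$
The difference $w=u-\varphi(x+c_\pm)$ obeys $|w_{tt}-w_{xx}|\le|w|$. Its energy with weight $e^{\pm2\mu x}$ therefore grows at most exponentially in $t$. Hence the integral of $q$ over $|x|>C(1+t)$ is bounded.

The momentum $\int u_tu_x\,dx$ is conserved, and so is the relative energy in Bogomolny form,
$$\tfrac12\int\big(u_t^2+(u_x-W(u))^2\big)dx=\tfrac12\int W(u)^2(S_x^2+S_t^2)\,dx .$$
With the Cauchy–Schwarz inequality, these facts give
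$$\|q(\cdot,t)\|_{L^2}\le C,\qquad |P(\infty,t)|\le C,\qquad |S|+|P|\le C\sqrt{1+t}. \tag{4}$$
Throughout, $C$ is independent of $x$ and of $t\ge0$.

### 2.2 Lax pair

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $\sigma_3=\mathrm{diag}(1,-1)$ and $A_\pm=e^{\pm uJ/2}\sigma_3$. The Lax pair is $\psi_x=X\psi$, $\psi_t=T\psi$, where
$$X=\tfrac14(\lambda A_++\lambda^{-1}A_--u_tJ),\qquad T=\tfrac14(\lambda A_+-\lambda^{-1}A_--u_xJ). \tag{5}$$
If the coefficients of $J$ are left unknown, the $\lambda^{\pm1}$ terms of the compatibility condition force them to be as written. The $\lambda^0$ term is then (1). For the solutions (3), a continuous fundamental matrix exists by approximation with smooth data.

The system is real for real $\lambda$ and anti-Hermitian for imaginary $\lambda$. The change $\lambda\to-\lambda$ is conjugation by $J$, and $u\to-u$ is conjugation by $\sigma_3$.

Let $B=B(u)$ be $T$ with $u_x$ replaced by $W(u)$. Then
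$$B^2=\nu^2,\qquad 16\nu^2=(\lambda-\lambda^{-1})^2-4k'^2/k^2 .$$

**Lemma 1.** *Let $\mathcal G=\frac14(\lambda A_+-\lambda^{-1}A_--wJ)$ be continuous and satisfy $\mathcal G^2=\nu^2$. Then $w=2\,\mathrm{tr}\,J\mathcal G=\pm W(u)$. If also $\mathcal G_t=[T,\mathcal G]$, then $u=\pm\varphi(x+c)$ with the same sign.*

*Proof.* Squaring gives $w^2=W^2$. The $\lambda^{\pm1}$ terms of the differential equation give $u_t=\mp(u_x-w)$. Hence $u_t=0$ and $u_x=w$. ∎

### 2.3 Floquet solutions

Put
$$\lambda_\pm=\frac{1\pm k'}{k},\qquad \Gamma=[\lambda_-,\lambda_+],\qquad \Omega=\{\mathrm{Re}\,\lambda>0\}\setminus\Gamma,\qquad \Sigma=i\mathbb R\cup\Gamma\cup(-\Gamma).$$
We call $\lambda_\pm$ the edges and count both banks of $\Gamma$ in $\partial\Omega$. In $\Omega$ we take the branch of $\nu$ that is positive on $(\lambda_+,\infty)$. It is imaginary on $\Sigma$.

For $u=\varphi(x)$, the matrix $T=B$ commutes with the monodromy over the period $2L$. Away from the edges there is thus a fundamental solution
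$$F(x,t)=(f_1,f_2)=R(x)e^{(\kappa x+\nu t)\sigma_3},\qquad \det R=1,\qquad R^{-1}BR=\nu\sigma_3 .$$
Here $R=(R_1,R_2)$ is $2L$-periodic and locally holomorphic in $\lambda$. The matrix $F$ is unique up to a diagonal factor, and $\kappa$ is defined modulo $i\pi/L$. The theta-function form of these solutions is given in [1].

Set $\kappa_0=\mathrm{tr}(XB)/2\nu=(\lambda^2-\lambda^{-2})/16\nu$ and $\gamma=\kappa-\kappa_0$. Taking traces against $B$ gives
$$(R^{-1}R_x)_{11}=-\gamma,\qquad (R^{-1}JR)_{11}=\frac{W}{4\nu},\qquad \lambda\nu'=\kappa_0,\qquad \lambda\kappa'=\frac{16\nu^2+\langle W^2\rangle}{16\nu}. \tag{6}$$
The last identity is the first-order perturbation formula $\kappa'=\langle\mathrm{tr}(X_\lambda B)\rangle/2\nu$. Brackets denote the mean in $x$, and $\langle W^2\rangle=4E/(k^2K)$. We use four consequences.

1. The matrix $Re^{\gamma x\sigma_3}$ solves the linear equation with coefficient $\frac12(B/\nu)_x(B/\nu)$, which is holomorphic at $\lambda=0,\infty$. So $R$ and $\gamma$ can be chosen holomorphic there.

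2. On $i\mathbb R$ the norm of a solution is conserved. Inside $\Gamma$ the positive definite form $JB$ is conserved. Thus $\kappa$ is imaginary on $\Sigma$, and $\mathrm{Re}\,\kappa>0$ in $\Omega$ by the maximum principle.

3. Since $4k'^2/k^2<\langle W^2\rangle<4/k^2$, $\kappa'$ does not vanish on $\Sigma$. Away from the edges, $|\mathrm{Re}\,\kappa|$ is locally comparable to the distance from $\Sigma$. It is comparable to $|\mathrm{Re}\,\lambda|$ near $\infty$ and to $|\mathrm{Re}\,\lambda^{-1}|$ near $0$.

4. At an edge, $B$ is nilpotent and nonzero, and $\nu$ is a local parameter. We choose $\nu^{1/2}F$ holomorphic in $\nu$, with nonvanishing columns that are exchanged by $\nu\to-\nu$.

The group velocity on $\Sigma$ is
$$v_g(\lambda)=-\frac{\nu'}{\kappa'}=-\frac{\lambda^2-\lambda^{-2}}{16\nu^2+\langle W^2\rangle}.$$
At $\lambda_\pm$ it equals $\mp v_s$, where $v_s=k'K/E$ is the sound speed.

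### 2.4 Scattering data

Let $u$ satisfy (3). For $\lambda$ near $\Sigma$, where $|\mathrm{Re}\,\kappa|$ is small compared with $\mu$, variation of constants gives Jost matrices $F^\pm=(f_1^\pm,f_2^\pm)$ with
$$F^\pm(x,0)\sim F(x+c_\pm,0)\qquad(x\to\pm\infty).$$
They are holomorphic across $\Sigma$, and $\nu^{1/2}F^\pm$ is holomorphic in $\nu$ at the edges. The decaying columns $\psi_-=f_1^-$ and $\psi_+=f_2^+$ extend to all of $\Omega$. We continue all these solutions in time by (5), and write
$$F^+=F^-\begin{pmatrix}\tilde a&\tilde b\\ b&a\end{pmatrix},\qquad a=\det(\psi_-,\psi_+).$$
The function $a$ is independent of $(x,t)$ and single-valued in $\Omega$, and $a(\bar\lambda)=\overline{a(\lambda)}$. Its zeros in $\Omega$ are the *eigenvalues*.

On $\Gamma$, $f_2^\pm$ is a fixed multiple of $\overline{f_1^\pm}$. On $i\mathbb R$ the evolution is unitary. It follows that on $\Sigma$
$$\tilde a=\bar a,\qquad \frac{|f_1^\pm|}{|f_2^\pm|}=\frac{|R_1|}{|R_2|},\qquad |a|\ge1\text{ on }\Gamma,\qquad |a|\le1\text{ on }i\mathbb R. \tag{7}$$
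The ratio in (7) is independent of $(x,t)$, and $|a|=1$ only where $b=\tilde b=0$. At an edge, $\nu a$ is holomorphic in $\nu$. By (7), so is $1/a$.

Write $\psi^\flat=\det(\,\cdot\,,\psi)$, and define
$$G=\nu\Big(\frac{2\psi_-\psi_+^\flat}{a}-1\Big),\qquad G^\pm=\nu F^\pm\sigma_3(F^\pm)^{-1}.$$
In $-\Omega$ we define $G$ in the same way, using the branch with $\mathrm{Re}\,\kappa>0$. Then $G(-\lambda)=JG(\lambda)J^{-1}$. On $\Sigma$, $G^\pm$ is the solution of $G_x=[X,G]$ that approaches $B(u)$ as $x\to\pm\infty$.

Computing in the basis $F^-$ gives
$$|a|^2=\frac12+\frac{\mathrm{tr}\,G^+G^-}{4\nu^2}\ \text{ on }\Sigma,\qquad G(\lambda+i0)+G(\lambda-i0)=\frac{G^++G^-}{|a|^2}\ \text{ on }\Gamma. \tag{8}$$
Unitarity and reality give
$$\|G^\pm\|=|\nu|\ \text{ on }i\mathbb R,\qquad \mathrm{tr}\,JG^\pm=2|\nu|\,|f_1^\pm|\,|f_2^\pm|\ \text{ on }\Gamma. \tag{9}$$

To obtain estimates uniform in time, we compare with the cnoidal wave at the local phase $s$. Define
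$$\psi_\pm=e^{\mp\Theta_\pm}R(s)\,y_\pm,\qquad \Theta_\pm=\kappa s+\nu t-\kappa_0(S-c_\pm)-\frac1{16\nu}\int_{\pm\infty}^xW(u)u_t\,dx'. \tag{10}$$
Then
$$\Theta_+-\Theta_-=\kappa_0(c_+-c_-)+\frac{P(\infty,t)}{16\nu},\qquad \hat a:=\det(y_-,y_+)=a\,e^{\Theta_+-\Theta_-},$$
and $G=\nu R\,(2y_-y_+^\flat/\hat a-1)R^{-1}$.

**Lemma 2.** *For $\lambda\in\Omega$ outside a fixed neighborhood of the edges, the following hold uniformly in $(x,t)$.*

*(a) $|y_\pm|\le\exp(C/\mathrm{Re}\,\kappa)$.*

*(b) $y_-\to(1,0)^T$ and $y_+\to(0,1)^T$ as $\lambda\to0,\infty$ along the positive axis.*

*(c) $\hat a\to1$ as $\lambda\to0,\infty$ in $\overline\Omega$.*

*Proof.* Substituting $\psi=R(s)z$ in (5) gives
$$z_x=(\kappa\sigma_3+M)z,\qquad M=-S_xR^{-1}R_s-\tfrac14WS_tR^{-1}JR.$$
The matrix $M$ is traceless and $|M|\le Cq$. By (6), $\partial_x\Theta_\pm=\kappa+M_{11}$. So $y=y_-$ solves
$$\partial_xy_1=M_{12}y_2,\qquad \partial_xy_2=-2(\kappa+M_{11})y_2+M_{21}y_1 . \tag{11}$$
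We have $y(-\infty)=(1,0)^T$ at $t=0$. This persists in time, because $z_t=(\nu\sigma_3+O(q))z$ and $\int_0^tq\,dt'\to0$ along a sequence $x\to-\infty$.

With $\eta=\mathrm{Re}\,\kappa$, (11) gives
$$\partial_x|y|^2\le Cq|y||y_2|-4\eta|y_2|^2\le C\eta^{-1}q^2|y|^2-2\eta|y_2|^2 .$$
Gronwall's inequality and (4) prove (a).

For $\eta\ge1$ the same inequality gives $\|y_2\|_{L^2}^2\le C/\eta$. Thus $|y_1-1|\le C\eta^{-1/2}$, and $|y_2|^2\le e^{C/\eta}-|y_1|^2\to0$. This proves (b). The argument for $y_+$ is the same.

At $t=0$, $M$ converges in $L^1$ as $\lambda\to0,\infty$, while $|\kappa|\to\infty$ and $\mathrm{Re}\,\kappa\ge0$. The Riemann–Lebesgue lemma, applied to the Volterra form of (11), gives $\hat a=y_1(+\infty)\to1$. For other $t$, use the bound on $P(\infty,t)$. ∎

By (c) and analytic continuation, $a$ has only finitely many zeros in $\overline\Omega$.

### 2.5 Darboux transformation

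We use the dressing form of the DT [17]. Fix finitely many points $\lambda_j\in\Omega$ with multiplicities $m_j$, symmetric under conjugation, and put
$$d(\lambda)=\prod_j\Big(\frac{\lambda-\lambda_j}{\lambda+\bar\lambda_j}\Big)^{m_j}.$$
The *data* of the DT are solutions $\chi_j$ of (5), holomorphic and nonvanishing near $\lambda_j$. They are taken up to nonvanishing scalar factors and are assumed symmetric under conjugation.

**Lemma 3.** *There is a unique rational matrix $D(x,t;\lambda)$, holomorphic for $\mathrm{Re}\,\lambda\ge0$, with*
$$D(\infty)=1,\qquad D(-\bar\lambda)^*D(\lambda)=1,\qquad \det D=d,\qquad D\chi_j=O\big((\lambda-\lambda_j)^{m_j}\big).$$
*It is real and depends smoothly on the Taylor coefficients of the $\chi_j$. Moreover:*

*(a) The formula $e^{\tilde uJ}=A_+D(0)A_-D(0)^{-1}$ defines a solution $\tilde u$ of (1), modulo $2\pi$. For a rotation $O(x,t)$, the matrix $OD$ maps solutions of (5) for $u$ to solutions for $\tilde u$.*

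*(b) If $u=\varphi(x+c)$ and each $\chi_j$ is one of $f_1,f_2$ at $(x+c,t)$, then $\tilde u=\varepsilon\varphi(x+c')$. Here $\varepsilon$ is the sign of $d$ on $\Gamma$.*

*(c) At a point $(x,t)$, suppose two sets of data satisfy $\chi_j=\Xi_j\chi_j'$ with holomorphic $\Xi_j$ on fixed discs about the $\lambda_j$. Then $D(0)-D'(0)\to0$ as $\sup|\Xi_j-1|\to0$, uniformly in the data.*

*Proof.* Let $\Pi$ be the orthogonal projector onto $\chi_j(\lambda_j)$. Multiply all data by
$$1-\frac{\lambda_j+\bar\lambda_j}{\lambda+\bar\lambda_j}\,\Pi,$$
and divide the new $\chi_j$ by $\lambda-\lambda_j$. Repeating this $\sum m_j$ times constructs $D$ and proves smoothness. It also shows that $D$ lies in a compact family.

Let $Z$ be any holomorphic invertible matrix with first column $\chi_j$. Comparing determinants gives
$$D=V\,\mathrm{diag}\big((\lambda-\lambda_j)^{m_j},1\big)\,Z^{-1}, \tag{12}$$
with $V$ holomorphic and invertible at $\lambda_j$. So the quotient of two admissible matrices has no poles in $\mathrm{Re}\,\lambda\ge0$. By symmetry it has no poles at all, and it equals $1$. Reality follows from uniqueness.

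(a) Take $Z$ to be a fundamental solution. By (12), $D_xD^{-1}+DXD^{-1}$ and its time analogue have poles only at $0$ and $\infty$. Their leading coefficients are those of (5), with $A_-$ replaced by $D(0)A_-D(0)^{-1}$. Their constant terms are real multiples of $J$. Since $D(0)$ is orthogonal, a rotation restores the form (5).

(b) Take $Z$ to diagonalize $B$. By (12), $\mathcal G=ODB(OD)^{-1}$ has poles only at $0$ and $\infty$, and Lemma 1 applies. On $\Gamma$ we have $JDBD^{-1}=d\,D^{-T}(JB)D^{-1}$, which fixes the sign.

(c) By (12), $D\,\Xi_jD'^{-1}$ is holomorphic at $\lambda_j$. Along any sequence with $\Xi_j\to1$, every subsequential limit of $DD'^{-1}$ therefore has no poles and equals $1$. ∎

By uniqueness, a DT can be performed in stages. It also commutes with $u\to-u$.

A *multi-soliton* is a DT of $\varphi(x+c)$ with data $f_1+\beta_jf_2$, where $\beta_j(\lambda_j)\neq0$, or the negative of such a solution. One simple real point gives the Type-1A ($\lambda>\lambda_+$) or Type-1B ($\lambda<\lambda_-$) soliton of [1]. A conjugate pair gives a breather.

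## 3 Solitonless solution on a dn-type background

### 3.1 Asymptotic solution

For $v\in[-\infty,\infty]$, let $\ell_v$ be the Poisson integral in $\Omega$ of the boundary function equal to $\log|a|$ where $v_g<v$ and to $0$ elsewhere. Define
$$c(v)=c_--\frac1{2\pi}\int_{\partial\Omega\cap\{v_g<v\}}\big|\log|a(\lambda)|\big|\,\frac{|d\lambda|}{|\lambda\nu|}. \tag{13}$$
Let $\delta(\lambda;v)$ be the holomorphic function in $\Omega$, positive on $(\lambda_+,\infty)$, with
$$\log|\delta|=\ell_v-(c(v)-c_-)\,\mathrm{Re}\,\kappa . \tag{14}$$

To see that $\delta$ is single-valued, put
$$\omega(\lambda)=\mathrm{Re}\int_\lambda^\infty\frac{d\lambda'}{\lambda'\nu(\lambda')}.$$
This harmonic function vanishes on $i\mathbb R$ and is constant on $\Gamma$. The substitution $\lambda=\mathrm{dn}\,w/(k\,\mathrm{sn}\,w\,\mathrm{cn}\,w)$ gives $\omega=4k\,\mathrm{Re}\,w$, so the constant is $L$. Its outer normal derivative is $-1/|\lambda\nu|$ on $i\mathbb R$ and $+1/|\lambda\nu|$ on $\Gamma$.

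Apply Green's identity to $\omega$ and $\ell_v-\xi\,\mathrm{Re}\,\kappa$, with $\xi\in\mathbb R$. Each of the semicircles at $0$ and $\infty$ contributes $\pi\xi$. With the signs in (7), we obtain
$$\text{flux of }\ \ell_v-\xi\,\mathrm{Re}\,\kappa\ \text{ out of }\Gamma\;=\;\frac{2\pi}{L}\big(c(v)-c_--\xi\big). \tag{15}$$
So the function (14) has zero flux. Both $c$ and $\delta$ are continuous in $v\in[-\infty,\infty]$, because the level sets of $v_g$ are finite.

**Theorem 1.** *Let $u$ satisfy (3) and have no eigenvalues. Then*
$$\sup_{x}|S(x,t)-c(x/t)|\to0\qquad(t\to\infty).$$
*Moreover, with $v=x/t$,*
$$(\psi_-,\ \psi_+/a)=\Xi\,F(x+c(v),t)\,\mathrm{diag}\big(\delta(\lambda;v),\delta(\lambda;v)^{-1}\big), \tag{16}$$
*where $\Xi\to1$ uniformly in $x$ and locally uniformly in $\lambda\in\Omega$.*

### 3.2 Proof of the asymptotic formula

We need a simple case of Levinson's log-log theorem [18].

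**Lemma 4.** *Suppose $|f(z)|\le\exp(C/|\mathrm{Im}\,z|)$. Suppose also that either $f$ is holomorphic in the unit disc, or $f$ is holomorphic in the upper half-disc, continuous up to the diameter, and bounded by $C$ on it. Then $f$ is bounded on a fixed neighborhood of $0$ by a constant depending only on $C$.*

*Proof.* Apply the maximum principle to
$$f\exp\big(-(\tfrac12-z)^{-2}-(\tfrac12+z)^{-2}\big)$$
on the rhombus with angle $\pi/4$ at the vertices $\pm\frac12$, or on its upper half. On the sides, $\mathrm{Re}\,(\frac12\mp z)^{-2}\ge|\frac12\mp z|^{-2}/\sqrt2$. This dominates $C/|\mathrm{Im}\,z|$ near the vertices. ∎

Take any points $p_n=(x_n,t_n)$ with $t_n\to\infty$. By Lemma 2 and Montel's theorem, we may pass to a subsequence along which:

- $x_n/t_n\to v\in[-\infty,\infty]$;
- $s(p_n)$ converges modulo $2L$, and $P(\infty,t_n)$ converges;
- $y_\pm(p_n)$ converge in $\Omega$.

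Then $G(p_n)$ converges off $\Sigma$ to a holomorphic matrix $\mathcal G$ with $\mathcal G^2=\nu^2$.

Call $\lambda_0\in\partial\Omega\setminus\{0,\infty\}$ *regular* if it is not an edge, $a(\lambda_0)\ne0$ and $v_g(\lambda_0)\ne v$. Only finitely many points are not regular, and we call them *exceptional*.

#### 3.2.1 Regular points

Suppose $v>v_g(\lambda_0)$. A small disc $\Delta$ about $\lambda_0$ is cut by $\Sigma$ into $\Delta_1\subset\Omega$ and $\Delta_2$. Continue $\nu,\kappa,R$ from $\Delta_1$ to $\Delta$. Since $\kappa,\kappa_0,\nu$ are imaginary on $\Sigma$, (4) gives
$$\mathrm{Re}\,\Theta_+(p_n)=\mathrm{Re}\,\kappa\,\Big[x_n+\frac{\mathrm{Re}\,\nu}{\mathrm{Re}\,\kappa}\,t_n+O(\sqrt{t_n})\Big].$$
The ratio $\mathrm{Re}\,\nu/\mathrm{Re}\,\kappa$ is close to $-v_g(\lambda_0)$ on $\Delta$. For large $n$, therefore, $e^{-2\Theta_+}$ is bounded by $1$ on $\Delta_1$ and tends to zero there. The same holds for $e^{2\Theta_+}$ on $\Delta_2$.

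The matrix $N=R(s)^{-1}F^+e^{-\Theta_+\sigma_3}$ is holomorphic in $\Delta$ and has determinant $1$. On $\Delta_1$ the scattering relation reads
$$N=\Big(\frac{y_-}{\hat a}+\frac ba\,e^{-2\Theta_+}y_+,\ \ y_+\Big). \tag{17}$$
On $\Delta_2$ the decaying solutions are $f_2^-$ and $f_1^+$. The corresponding formula has the columns interchanged, with $\tilde a,\tilde b,e^{2\Theta_+}$ in place of $a,b,e^{-2\Theta_+}$. Lemma 2(a) applies there to the branch $-\kappa$.

Thus $|N|\le C\exp(C/|\mathrm{Re}\,\kappa|)$ on both halves. By Lemma 4, $N(p_n)$ is uniformly bounded near $\lambda_0$.

By (17), $y_\pm(p_n)$ and $G(p_n)$ are bounded up to $\Sigma$ near $\lambda_0$. Also $G-G^+\to0$ on both halves, and $G^+=\nu RN\sigma_3N^{-1}R^{-1}$ is bounded. So $\mathcal G$ extends holomorphically across $\lambda_0$ as $\lim G^+(p_n)$.

If $v<v_g(\lambda_0)$, the same argument applies with $F^-$, $\Theta_-$ and $G^-$.

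#### 3.2.2 The imaginary axis

On $i\mathbb R$, $|\psi_\pm|$ is independent of $(x,t)$ and $\Theta_\pm$ is imaginary. So $y_\pm$ is bounded there. Lemmas 2(a) and 4 then bound $y_\pm$ in $\Omega$ near every point of the axis. Using unit discs in $\lambda$ or $1/\lambda$, they also give a uniform bound near $\infty$ and $0$. By Lemma 2(c),
$$\mathcal G=O(|\lambda|+|\lambda|^{-1})\qquad\text{near }0\text{ and }\infty. \tag{18}$$

At an exceptional point of $i\mathbb R$, we have $|\mathcal G|\le C/|a|$ on the right side and the symmetric bound on the left. So $\mathcal G$ has at most a pole. By (9), it is bounded along the axis. The singularity is therefore removable.

#### 3.2.3 Exceptional points of the band

Let $\lambda_0\in\Gamma$ be exceptional. Choose a coordinate $\zeta$ in which $\Omega$ is locally the half-disc $\Delta_+=\{|\zeta|<r,\ \mathrm{Re}\,\zeta>0\}$. At an interior point, take $\zeta=\mp i(\lambda-\lambda_0)$, one choice for each bank. At an edge, take $\zeta=\pm\nu$.

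For small $r$, the curve $|\zeta|=r$ meets $\Gamma$ only at regular points. So $G(p_n)$ and $y_\pm(p_n)$ are bounded on it.

Integrate $\mathrm{tr}(JG)/\nu$ around this curve and collapse the contour onto $\Gamma$. At an edge, the integrand is $O(1/|\nu|)$ for each $n$, which is integrable. By (8) and (9), the jump has a constant phase. With (7), this gives
$$\int_{\Gamma\cap\{|\zeta|<r\}}\frac{|\psi_+(p_n)|^2+|\psi_-(p_n)|^2}{|a|^2}\,d\lambda\le C \tag{19}$$
on either bank.

At an edge, $\Theta_\pm(p_n)$ has at most a simple pole in $\zeta$, with a real residue $\alpha_\pm$. At an interior point, put $\alpha_\pm=0$. The function $\zeta^{-1}-\zeta/r^2$ is imaginary on $\partial\Delta_+\setminus\{0\}$ and has positive real part inside. Define
$$\Phi_\pm=\frac{\nu^{1/2}}{a}\,R(s)\,y_\pm\,\exp\big(\mp\alpha_\pm(\zeta^{-1}-\zeta/r^2)\big).$$
By (10), the exponential cancels the pole of $\Theta_\pm$. So $\Phi_\pm$ is holomorphic on $\overline{\Delta_+}$.

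It is uniformly bounded on the arc. On the diameter, $|\Phi_\pm|^2|d\zeta|$ is comparable to $|\psi_\pm/a|^2|d\lambda|$. By (19), $\Phi_\pm$ is bounded in $L^2(\partial\Delta_+)$. Cauchy's formula then bounds it at interior points.

At a fixed interior point, $|y_\pm|$ is bounded below, since $\det(y_-,y_+)=\hat a$. Hence $\alpha_-\le C$ and $\alpha_+\ge-C$. The difference $\alpha_+-\alpha_-$ is bounded by (4), so both residues are bounded. At $\lambda_\pm$, the residue of $\Theta_-$ in the variable $\nu$ is
$$-\tfrac1{16}\big[\pm4k'k^{-2}(S-c_-)+P\big].$$
Using both edges, we find that $S(p_n)$ and $P(p_n)$ are bounded. Pass to a subsequence along which they converge to $S_*$ and $P_*$.

The limits $\Phi_\pm^*$ are Cauchy integrals of $L^2$ functions. Near $\zeta=0$ they therefore satisfy
$$|\Phi_\pm^*|^2\le C/\mathrm{Re}\,\zeta,\qquad |\Phi_\pm^*|^2=o(1/\zeta)\ \text{ as }\zeta\downarrow0. \tag{20}$$
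The definition of $G$ gives
$$|\mathcal G|\le C\big(1+|a|\,|\Phi_-^*|\,|\Phi_+^*|\big).$$
Here $a$ is bounded at an interior point. At an edge, $a=O(1/|\zeta|)$ and $|\mathrm{Im}\,\lambda|\le C|\zeta|\,\mathrm{Re}\,\zeta$. In both cases, $|\mathcal G|\le C/|\mathrm{Im}\,\lambda|$ in a punctured disc about $\lambda_0$.

The mean value inequality for $\log|\mathcal G|$, on discs of radius $|\lambda-\lambda_0|/2$, shows that $\mathcal G$ has at most a simple pole. The second estimate in (20) gives $\mathcal G=o(1/|\lambda-\lambda_0|)$ along a ray. So this singularity is also removable.

#### 3.2.4 The limiting projector

We have shown that $\mathcal G$ is holomorphic in $\mathbb C\setminus\{0\}$. By (18), it is a linear combination of $\lambda$, $1$ and $\lambda^{-1}$.

By Lemma 2(b), it differs from $\lim B(u(p_n))$ by a constant matrix. This matrix is traceless and commutes with $J$, because $\mathcal G(-\lambda)=J\mathcal G(\lambda)J^{-1}$. So $\mathcal G$ has the form in Lemma 1. By (9), $\mathrm{tr}\,J\mathcal G\ge0$ at regular points of $\Gamma$. Hence
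$$\mathcal G=\lim B(u(p_n)).$$
Consequently,
$$y_-(p_n)\to(h_-,0)^T,\qquad y_+(p_n)\to(0,h_+)^T,\qquad h_-h_+=\lim\hat a .$$
The functions $h_\pm$ have no zeros. They are single-valued in $\Omega$, because they do not depend on the normalization of $F$ or on the branch of $\kappa$.

#### 3.2.5 The scalar factor

At a regular point with $v_g<v$, (17) gives $\lim N=\mathrm{diag}(1/h_+,h_+)$. The constancy of the ratio in (7) forces $|h_+|=1$ on $\Sigma$, and so $|h_-|=|a|$. At a regular point with $v_g>v$, we get $|h_-|=1$ in the same way.

Put
$$\delta_*=h_-\exp\Big(-\kappa_0(S_*-c_-)-\frac{P_*}{16\nu}\Big),\qquad g=\log|\delta_*|+(S_*-c_-)\,\mathrm{Re}\,\kappa .$$
The function $g$ is harmonic in $\Omega$ and has the same boundary values as $\ell_v$ at regular points. At the remaining points it behaves as follows.

- Near $0$ and $\infty$ it is bounded, since $h_\pm$ and $\gamma$ are bounded and $h_-h_+\to1$.
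- At exceptional points of $i\mathbb R$ it grows at most logarithmically, since $h_\pm$ are bounded and the zeros of $a$ have finite order.
- At exceptional points of $\Gamma$ we have $g=\log|a\Phi_-^*|+O(1)$ and $-g=\log|\Phi_+^*|+O(1)$. By (20), $|g|\le C\log(1/\mathrm{Re}\,\zeta)$.

Near each of these points, extend $g-\ell_v$ by odd reflection to a punctured disc. The mean value property bounds it by $C\log(1/|\zeta|)$. An odd harmonic function with this bound has a removable singularity. By the maximum principle, $g=\ell_v$.

The flux of $\log|\delta_*|$ lies in $2\pi\mathbb Z$. By (15), $S_*-c(v)\in L\mathbb Z$.

The points $p_n$ were arbitrary. So the distance from $S(x,t)-c(x/t)$ to $L\mathbb Z$ tends to zero uniformly in $x$. This difference is continuous on the connected set $t\ge t_0$, and it tends to $0$ as $x\to-\infty$. It therefore tends to $0$ uniformly, and $S_*=c(v)$.

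Now $\delta_*$ and $\delta(\cdot;v)$ have the same modulus. Since $h_-\to1$ as $\lambda\to+\infty$, they are equal. Substituting in (10) gives (16) along the subsequence. This proves Theorem 1. ∎

## 4 General solution on a dn-type background

### 4.1 Soliton solution

**Theorem 2.** *Let $u$ be any solution satisfying (3). It has finitely many eigenvalues $\lambda_j$, with multiplicities $m_j$. Let $\varepsilon$ be the sign of $d$ on $\Gamma$. There are a constant $c_0$ and functions $\beta_j$, holomorphic and nonvanishing near $\lambda_j$, with the following property.*

*Define $c(v)$ and $\delta(\lambda;v)$ by (13) and (14), with $c_0$ in place of $c_-$. Let $U_v$ be the multi-soliton obtained from $\varphi(x+c(v))$ by the DT with data*
$$\chi_j=f_1(x+c(v),t)+\beta_j(\lambda)\,\delta(\lambda;v)^{-2}\,f_2(x+c(v),t). \tag{21}$$
*Then, modulo $2\pi$,*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\ \big|u(x,t)-\varepsilon\,U_{x/t}(x,t)\big|=0 .$$

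*Proof.* Choose $F$ symmetric under conjugation near the $\lambda_j$.

*Removing the solitons.* Apply the DT with data $\psi_-$ at the eigenvalues, and call the result $u^0$. Since $a$ vanishes to order $m_j$ at $\lambda_j$, the data $\psi_+$ give the same matrix $D$.

At $t=0$, by (3) and (11), the normalized $\psi_\pm$ converge exponentially to Floquet data as $x\to\pm\infty$. So do their derivatives in $\lambda$. The function $u^0$ depends smoothly on $u$ and these quantities. By (5), its first derivatives are affine in $(u_x,u_t)$ with smooth coefficients.

It follows from Lemma 3(b) that $\varepsilon u^0$ satisfies (3), with new constants and possibly a smaller $\mu$. The sign $\varepsilon$ is the same at both ends. Let $c_0$ be the constant of $\varepsilon u^0$ at $-\infty$.

By (12), the solutions $OD\psi_\pm/d$ are holomorphic and nonvanishing in $\Omega$. They decay at $\pm\infty$, and their Wronskian $a/d$ has no zeros. So $\varepsilon u^0$ has no eigenvalues.

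The matrices $G^\pm$ are conjugated by $OD$, and also by $\sigma_3$ if $\varepsilon=-1$. By (8), $|a|$ on $\Sigma$ is unchanged. Theorem 1 thus applies to $\varepsilon u^0$ with the stated $c(v)$ and $\delta$.

*Restoring the solitons.* Near each $\lambda_j$, choose a holomorphic solution $\chi_j'$ for $u$ with $\det(\psi_-,\chi_j')=1$, symmetrically under conjugation. The matrix $d\,OD^{-1}O^{-1}$ satisfies the conditions of Lemma 3 for $u^0$ with data $OD\chi_j'$. The resulting solution is $u$.

The Wronskians of $OD\chi_j'$ with $OD\psi_\pm/d$ equal $\det(\chi_j',\psi_\pm)$. Neither vanishes at $\lambda_j$. Hence $\varepsilon u$ is the DT of $\varepsilon u^0$ with data
$$\psi_-^0+\beta_j\,\psi_+^0/a^0,\qquad \beta_j(\lambda_j)\ne0,$$
where the superscript refers to $\varepsilon u^0$. The functions $\beta_j$ are independent of $(x,t)$ and symmetric under conjugation.

By (16), these data equal $\delta\,\Xi\chi_j$, with $\chi_j$ as in (21) and $\Xi\to1$ uniformly in $x$. By Theorem 1, $\varepsilon u^0-\varphi(x+c(x/t))\to0$ uniformly. Lemma 3(a) and (c) finish the proof. ∎

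### 4.2 Properties of the solution

#### 4.2.1 Velocity of the solitons

To each eigenvalue we assign the velocity
$$v_j=-\frac{\mathrm{Re}\,\nu(\lambda_j)}{\mathrm{Re}\,\kappa(\lambda_j)}.$$

**Corollary 1.** *For every $v\in\mathbb R$, there is a fixed multi-soliton $U^{(v)}$, built from exactly the eigenvalues with $v_j=v$, such that modulo $2\pi$*
$$\lim_{\rho\to0}\ \limsup_{t\to\infty}\ \sup_{|x-vt|\le\rho t}|u-U^{(v)}|=0. \tag{22}$$
*If there are no such eigenvalues, $U^{(v)}$ is a cnoidal wave. If there is just one, and it is real and simple, $U^{(v)}$ is a Type-1 soliton.*

*Proof.* Suppose $v_j\ne v$ and $\rho$ is small. Then $\mathrm{Re}(\kappa x+\nu t)$ tends to $+\infty$ or $-\infty$ in the sector, uniformly near $\lambda_j$. By Lemma 3(c), we may replace $\chi_j$ by $f_1$ or $f_2$. By the same lemma, replacing $x/t$ by $v$ in $c$ and $\delta$ causes an error that vanishes with $\rho$.

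Now perform the DT in two stages. The Floquet data give a cnoidal wave by Lemma 3(b), and they carry $f_1,f_2$ into its Floquet solutions. The remaining data give $U^{(v)}$. ∎

#### 4.2.2 Shift of cnoidal crests

Between the solitons, the phase of the cnoidal wave is $c(x/t)$ plus a step function with jumps at the $v_j$. The jumps are the soliton shifts calculated in [1, 4]. The continuous part (13) is the shift caused by radiation. It is nonincreasing in $v$, which has the following consequence.

**Corollary 2.** *If $c_+\ge c_-$ and $u$ is not a translate of $\varphi$, then $u$ has an eigenvalue. Thus every nontrivial exponentially localized perturbation of $\varphi$, however small, emits a soliton or a breather.*

*Proof.* Suppose there is no eigenvalue. Letting $x\to+\infty$ in Theorem 1 gives $c(+\infty)=c_+$. By (13), $|a|=1$ on $\Sigma$, so $b=\tilde b=0$.

Then $G=G^\pm$ near $\Sigma$, and $G$ is holomorphic in $\mathbb C\setminus\{0\}$ at each $(x,t)$. The argument of Section 3.2.4 gives $G=B(u)$. Since $G_t=[T,G]$, Lemma 1 shows that $u$ is a translate of $\varphi$. ∎

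#### 4.2.3 Stability of the Type-1 soliton

**Corollary 3.** *Let $U$ be a Type-1A or Type-1B soliton with parameter $\lambda_*$, and let $\mu>0$. Suppose the data of $u$ differ from those of $U$ by a sufficiently small amount in the norm $\|e^{\mu|x|}\cdot\|_{H^1\times L^2}$. Then $u$ converges in the sense of (22) to a Type-1 soliton whose parameter and velocity are close to those of $U$. Any other emitted soliton or breather has velocity close to $\pm v_s$.*

*Proof.* As in Theorem 2, $U$ satisfies (3), after a change of sign if necessary. Its decaying solutions are $ODf_1$ and $ODf_2$, with Wronskian $d$. Also $G^+=G^-$. So its function $\hat a$ has one simple zero, at $\lambda_*$, and has modulus $1$ on $\Sigma$.

By (11), $\hat a$ at $t=0$ depends continuously on the data, uniformly on $\overline\Omega$ outside any neighborhood of the edges. By Rouché's theorem, $u$ has one simple eigenvalue near $\lambda_*$. It is real by symmetry.

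All other eigenvalues lie near the edges. There $\mathrm{Re}\,\nu/\mathrm{Re}\,\kappa$ tends to $\pm v_s$, because both real parts vanish to first order on $\mathrm{Re}\,\zeta=0$.

It remains to show that the speed of $U$ differs from $v_s$. For $\lambda>\lambda_+$, put $\tau=\tanh\log\lambda\in(k',1)$. By (6),
$$\frac{\kappa'}{\nu'}=\frac{\langle\mathrm{cn}^2\rangle}{\tau}+\big(1-\langle\mathrm{cn}^2\rangle\big)\tau .$$
This function is convex in $\tau$. It equals $1/v_s$ at $\tau=k'$ and $1$ at $\tau=1$. The identity $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=k'$ gives $E/K=\langle\mathrm{dn}^2\rangle>k'$, so $v_s<1$.

Hence $\kappa'/\nu'<1/v_s$. Integrating from $\lambda_+$ gives $\nu/\mathrm{Re}\,\kappa>v_s$. The case $\lambda<\lambda_-$ follows by $\lambda\to1/\lambda$. Corollary 1 now applies. ∎

## 5 Discussion

We have shown that solitons and breathers on a phase-modulated cnoidal wave describe the long-time behavior of all solutions satisfying (3). The description is uniform on the line, including the sound cone and the light cone. It allows multiple eigenvalues, equal velocities and spectral singularities. It also answers the stability question of [1] for the Type-1 family under exponentially localized perturbations. The Type-2 background is itself spectrally unstable [6] and is not considered here.

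The proof uses compactness, so it gives neither a rate of convergence nor the form of the decaying radiation. Exponential localization is used to continue the Jost solutions across $\Sigma$ and to make the number of eigenvalues finite. The case of general data with finite relative energy is not treated here.
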